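\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\R{\mathbb R}
\def\kk{\mathbf k}
\def\lra{\longrightarrow}
\def\id{\mathrm{id}}
\def\rot{\mathrm{rot}}
\def\sgn{\mathrm{sgn}}
\def\im{\mathrm{im}}
\newcommand{\angf}[1]{\langle #1\rangle}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}

\title[Deformed foam evaluation without skein relations]
{Deformed foam evaluation and link homology without skein relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Khovanov and Kitchloo: their deformed
evaluation of $GL(N)$ foams has no denominators, and for $N=2$ it leads to a link
homology theory. Both follow from one product formula. For $N=2$ the formula
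extends to foams with boundary. This identifies the deformed complex of a link
diagram with the equivariant Khovanov complex, with no use of foam skein relations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Foams and their deformed evaluation}

Robert and Wagner~\cite{RW} evaluate a closed foam by summing over its colorings.
Khovanov and Kitchloo~\cite{KK} deform this sum by a power series $p(x,y)$. They prove
that the result is a symmetric power series~\cite[Theorem 2.3]{KK}, and that for
$GL(2)$ it assigns to link diagrams complexes whose homotopy type is a link
invariant~\cite[Theorem 5.1]{KK}. We reprove both theorems in full generality.
We begin with the definitions from these two papers.

A closed $GL(N)$ foam $F\subset\R^3$ is a compact two-dimensional polyhedron made of
oriented facets, each with a thickness at most $N$. Facets of thickness $a$, $b$, $a+b$
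meet along oriented seams, and the orientation of the thickest facet continues that of
each of the other two. Seams meet in fours at singular vertices, where the two ways of
merging three facets into one are exchanged. A facet of thickness $a$ is decorated by a
symmetric polynomial in $a$ variables. Our facets are closed subsets of $F$.

A \emph{coloring} $c$ gives each facet of thickness $a$ a set of $a$ colors from
$\{1,\dots,N\}$, so that at each seam the largest set is the disjoint union of the
other two. Evaluate every decoration on the variables $x_i$ indexed by the colors of its
facet, and let $P(F,c)$ be the product of the results.

The facets that have color $i$ form a closed oriented surface $F_i=F_i(c)$. Those that
have exactly one of the colors $i,j$ form a closed orientable surface $F_{ij}$. The
intersection $F_i\cap F_j$ is a compact oriented surface, and its boundary circles cut
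$F_{ij}$ into the parts $F_{ij}\cap F_i$ and $F_{ij}\cap F_j$. Each of these oriented
circles has \emph{type} $(i,j)$ or $(j,i)$, according to the cyclic order of the three
sheets around it. For $i<j$, type $(i,j)$ is the one called positive in~\cite{KK}.
Let $\theta_{ij}$ be the number of circles of type $(i,j)$, and put
\[
\theta^+=\sum_{i<j}\theta_{ij},\qquad \chi_i=\chi(F_i),\qquad
\chi_{i\cap j}=\chi(F_i\cap F_j).
\]

Fix a commutative graded ring $\kk$ and a series $p(x,y)\in\kk\bb{x,y}$ with constant
term $1$, homogeneous of degree $0$ when the variables have degree $2$. Write
$p_{ij}=p(x_i,x_j)$. The deformed evaluation is $\angf F=\sum_c\angf{F,c}$, where
\begin{equation}\label{eq:eval}
\angf{F,c}=P(F,c)\,\prod_{i\ne j}\Bigl(\frac{p_{ij}}{x_i-x_j}\Bigr)^{\chi_i/2}\,
\prod_{i<j}(-1)^{\theta_{ij}}(x_i-x_j)^{\chi_{i\cap j}} .
\end{equation}
For $p=1$ this is the Robert--Wagner evaluation, up to an overall sign.

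\subsection{Kempe moves, thin surfaces and earlier work}

The proofs of integrality in~\cite{RW,KK} group the colorings into classes under Kempe
moves, and so does ours. The argument in~\cite{KK} relies on the analysis of these moves
in~\cite[Lemmas 2.10 and 2.19]{RW}. Here the sign of a move is found by comparing the
signs of two pairs of permutations, with no case analysis at singular vertices.
We do not assume the undeformed theorem.

The main saving is in the link homology theorem. The route in~\cite{KK} is to derive a
list of skein relations, extend them to prefoams in order to reduce the ground ring,
decompose the state spaces, and build Reidemeister maps out of foams. We replace this
calculus by a single formula, (\ref{eq:T}) below, which expresses the map induced by any
$GL(2)$ foam through an ordinary two-dimensional TQFT applied to its thin surface.
For the foams that make up the differential, $p$ drops out of the formula. What is left
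is the Khovanov complex, for which all orientations of a Reidemeister move can be treated
together.

For undeformed $GL(2)$ foams, introduced by Blanchet~\cite{B}, comparisons with
Khovanov's theory are known~\cite{EST,BHPW,KW}. They use the foam relations. Checkerboard
shadings and foams whose thin surface consists of disks are used for this purpose by
Beliakova, Hogancamp, Putyra and Wehrli~\cite{BHPW}, and we borrow both devices.
Related evaluations of seamed surfaces are studied in~\cite[Section 3]{KR}.

Khovanov and Kitchloo suggest that their deformation may amount to twisting the trace of
a Frobenius algebra. That such a twist preserves the complex of a diagram is stated
in~\cite[Proposition 3]{Kh2}. Ito, Nakagane and Yoshida~\cite{INY} prove it by an
induction over the cube, using the Euler characteristic corrected by the number of
boundary circles. We correct it by rotation numbers instead, as they occur in the state
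sum of~\cite{MOY}, and then need no such induction.

\subsection{Plan of the paper}

Section~\ref{sec:N} contains the product formula and the integrality theorem. In
Section~\ref{sec:2} we extend the formula to $GL(2)$ foams with boundary and compute the
state spaces. Section~\ref{sec:links} proves link invariance.

The outside results we use are classical: Reidemeister's theorem, the TQFT of a
commutative Frobenius algebra, and the fact that a simple closed plane curve has rotation
number $\pm1$. We also use, several times, that a compact orientable surface $Y$ satisfies
\begin{equation}\label{eq:parity}
\chi(Y)\equiv\#\{\text{boundary circles of }Y\}\pmod 2 .
\end{equation}

\section{Integrality for $GL(N)$ foams}\label{sec:N}

For $N=1$ there are no denominators, so let $N\ge2$. Fix a coloring $c$ of a closed foam
$F$. For a component $\Sigma$ of $F_{12}$ put $\Sigma_i=\Sigma\cap F_i$, $i=1,2$, and
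\[
k_\Sigma=\tfrac12\bigl(\chi(\Sigma_1)-\chi(\Sigma_2)\bigr),\qquad
l_{\Sigma,j}=\chi(\Sigma_1\cap F_j)-\chi(\Sigma_2\cap F_j)\quad (j>2).
\]
The number $k_\Sigma$ is an integer, since $\chi(\Sigma_1)+\chi(\Sigma_2)=\chi(\Sigma)$
is even.

The \emph{Kempe move} along $\Sigma$ exchanges colors $1$ and $2$ on the facets of
$\Sigma$. It preserves $F_{12}$, the surfaces $F_j$ for $j>2$, and the coloring near
the other components of $F_{12}$. The \emph{Kempe class} of $c$ consists of the colorings
obtained by moves along all subsets of the set of components. The move along $\Sigma$
replaces $\Sigma_1$ by $\Sigma_2$ in $F_1$ and does the opposite in $F_2$. Counting
cells, we get
\begin{equation}\label{eq:change}
\begin{aligned}
(\chi_1,\ \chi_2)&\longmapsto(\chi_1-2k_\Sigma,\ \chi_2+2k_\Sigma),\\
(\chi_{1\cap j},\ \chi_{2\cap j})&\longmapsto
(\chi_{1\cap j}-l_{\Sigma,j},\ \chi_{2\cap j}+l_{\Sigma,j}).
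\end{aligned}
\end{equation}

\begin{lemma}\label{lem:sign}
The Kempe move along $\Sigma$ changes $\theta^++\chi_2/2$ by $\chi(\Sigma)/2$ modulo $2$.
\end{lemma}

\begin{proof}
The move reverses the type of each circle of $\partial\Sigma_2$. By (\ref{eq:parity}) and
(\ref{eq:change}), it changes $\theta_{12}+\chi_2/2$ by
$\chi(\Sigma_2)+k_\Sigma=\chi(\Sigma)/2$ modulo $2$. It remains to show that the parity of
$\theta_{1j}+\theta_{2j}$ is preserved for each $j>2$.

Triangulate $F$. Let $\alpha$ be the permutation of the vertices which advances by one
step along every circle of type $(1,j)$ and fixes the vertices not on these circles.
Define $\beta$ in the same way for type $(2,j)$. A cycle of length $r$ has sign
$(-1)^{r-1}$, so
\[
(-1)^{\theta_{1j}+\theta_{2j}}=(-1)^M\,\sgn(\alpha)\,\sgn(\beta),
\]
where $M$ is the number of vertices moved by $\alpha$ plus the number moved by $\beta$.

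Let $\alpha',\beta'$ be the permutations after the Kempe move. At a vertex on $\Sigma$
the move exchanges $1$ and $2$ in all adjacent facets, and at any other vertex it changes
nothing. Hence $(\alpha',\beta')$ agrees with $(\beta,\alpha)$ on $\Sigma$ and with
$(\alpha,\beta)$ off $\Sigma$. In particular $M$ is preserved. The permutation
$\gamma=\alpha^{-1}\alpha'$ fixes the vertices off $\Sigma$, so it permutes those on
$\Sigma$. On $\Sigma$ we therefore have $\beta'\gamma=\alpha\gamma=\alpha'=\beta$, and
$\beta'\gamma=\beta$ holds off $\Sigma$ as well. Thus $\alpha'=\alpha\gamma$ and
$\beta'=\beta\gamma^{-1}$, and the product of the signs is preserved.
\end{proof}

Let $S=\kk\bb{x_1,\dots,x_N}$. The differences $x_i-x_j$, $i<j$, are not zero divisors
in $S$. Let $S_{12}$ be obtained by inverting all of them except $x_1-x_2$, and let a bar
denote the exchange of $x_1$ and $x_2$. Define
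\[
u=p_{12}\prod_{j>2}\frac{p_{1j}}{x_1-x_j}\in S_{12}^\times,\qquad
t_\Sigma=\frac{P_\Sigma\,u^{k_\Sigma}\prod_{j>2}(x_1-x_j)^{l_{\Sigma,j}}}
{(x_1-x_2)^{\chi(\Sigma)/2}},
\]
where $P_\Sigma$ is the factor of $P(F,c)$ that comes from the facets of $\Sigma$.

\begin{prop}\label{prop:product}
The sum of $\angf{F,c'}$ over the Kempe class of $c$ equals
\[
B\,\prod_\Sigma\,(t_\Sigma+\overline{t_\Sigma})
\]
for some $B\in S_{12}$. If $N=2$ and only facets of thickness one are decorated, we can
take $B=(-1)^{\theta^+}(-p_{12}p_{21})^{\chi_2/2}$, with exponents computed for $c$.
\end{prop}

\begin{proof}
Since $\chi(F_{12})=\chi_1+\chi_2-2\chi_{1\cap2}$, formula (\ref{eq:eval}) reads
\[
\angf{F,c}=U\,(-1)^{\theta^++\chi_2/2}\,
\frac{P(F,c)\,u^{\chi_1/2}\,\overline u^{\,\chi_2/2}}{(x_1-x_2)^{\chi(F_{12})/2}}
\prod_{j>2}(x_1-x_j)^{\chi_{1\cap j}}(x_2-x_j)^{\chi_{2\cap j}} .
\]
Here $U\in S_{12}$ depends only on the surfaces $F_j$ with $j>2$, and $U=1$ if $N=2$.
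Extract the factors $t_\Sigma$. They use up the whole power of $x_1-x_2$, so
$\angf{F,c}=B\prod_\Sigma t_\Sigma$ with $B\in S_{12}$. The value of $B$ for $N=2$
follows from $\sum_\Sigma k_\Sigma=(\chi_1-\chi_2)/2$.

The move along $\Sigma$ turns $P_\Sigma$ into $\overline{P_\Sigma}$, changes the exponents
as in (\ref{eq:change}), and multiplies the sign by $(-1)^{\chi(\Sigma)/2}$. That is, it
replaces the factor $t_\Sigma$ by $\overline{t_\Sigma}$, whichever moves have been made
along other components. Now sum over all subsets of components.
\end{proof}

\begin{theorem}\label{thm:integral}
For every closed $GL(N)$ foam $F$, the evaluation $\angf F$ is a symmetric element of
$\kk\bb{x_1,\dots,x_N}$.
\end{theorem}

\begin{proof}
By (\ref{eq:parity}), $\chi_{i\cap j}\equiv\theta_{ij}+\theta_{ji}$ modulo $2$. So the
factor $(-1)^{\theta_{ij}}(x_i-x_j)^{\chi_{i\cap j}}$ of (\ref{eq:eval}) does not depend
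on the order of $i$ and $j$. Permuting the colors therefore permutes the variables in
$\angf{F,c}$, and $\angf F$ is symmetric.

If $\Sigma$ is not a sphere, then $t_\Sigma$ and $\overline{t_\Sigma}$ lie in $S_{12}$.
If it is a sphere, then $t_\Sigma+\overline{t_\Sigma}=(a-\overline a)/(x_1-x_2)$ with
$a\in S_{12}$. This lies in $S_{12}$ too, as one sees by writing $a$ with a bar-invariant
denominator. By Proposition~\ref{prop:product}, $\angf F\in S_{12}$.

Write $\angf F=g/\delta$, where $g\in S$ and $\delta$ is a product of as few differences
as possible. Suppose $x_1-x_2$ occurs in $\delta$. Since $\angf F\in S_{12}$, some product
of the other differences annihilates $g$ in $S/(x_1-x_2)$. They are not zero divisors in
this power series ring, so $x_1-x_2$ divides $g$, contradicting the choice of $\delta$.
By symmetry, no difference occurs in $\delta$.
\end{proof}

\section{$GL(2)$ foams and their thin surfaces}\label{sec:2}

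\subsection{The ground ring and a Frobenius algebra}

From now on $N=2$. As in~\cite{KK}, the ground ring $R$ is the graded subring of
$\kk\bb{x_1,x_2}$ generated by $E_1=x_1+x_2$, $E_2=x_1x_2$ and
\[
\rho_0=\frac{p_{12}-p_{21}}{x_1-x_2},\qquad
\rho_1=\frac{x_1p_{12}-x_2p_{21}}{x_1-x_2},\qquad
\rho^{\pm1}=(-p_{12}p_{21})^{\pm1}.
\]
Its elements are symmetric, so the subring $A=R[x_1]$ is a free $R$-module with basis
$\{1,x_1\}$, or equally $\{1,x_2\}$. Thus $A\cong R[X]/(X^2-E_1X+E_2)$. We give it the
usual, undeformed Frobenius structure
\[
\varepsilon(a)=\frac{a-\overline a}{x_1-x_2},\qquad
\Delta(a)=ax_1\otimes1-a\otimes x_2,
\]
and write $m$ and $\iota$ for its multiplication and unit. The form $\varepsilon(ab)$ is
unimodular. The series $p_{12}=\rho_1-\rho_0x_2$ and $p_{21}=\rho_1-\rho_0x_1$ lie in $A$
and have product $-\rho$. Hence \emph{$p_{12}$ is a unit of $A$} of degree $0$.

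Let $Z$ be the TQFT of $A$. It assigns $A\{-1\}$ to a circle, where $\{r\}$ raises
degrees by $r$, and a map of degree $-\chi(Y)$ to a cobordism $Y$. A component of $Y$ may
carry a label $a\in A$, which acts by multiplication. Labels multiply when components are
glued. Since $m\Delta(1)=x_1-x_2$, a closed connected surface $\Sigma$ of genus $g$ with
label $a$ has value
\begin{equation}\label{eq:closed}
\varepsilon\bigl(a(x_1-x_2)^g\bigr)=t+\overline t,\qquad
t=a\,(x_1-x_2)^{-\chi(\Sigma)/2}.
\end{equation}

\subsection{A formula for foams with boundary}

A \emph{web} is an oriented plane trivalent graph with thin and double edges, closed loops
allowed. At each vertex two thin edges merge into a double edge or split from one. The thin
edges form disjoint \emph{thin circles}. After an isotopy, we draw all webs with smooth
edges that have a common oriented tangent at each vertex. For a union $K$ of edges, let
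$\rot(K)\in\R$ be the total turning of their oriented tangents, divided by $2\pi$.

Let $F\subset\R^2\times[0,1]$ be a foam from a web $\Gamma_0$ to a web $\Gamma_1$. It has
no singular vertices. Its decorations are dots on thin facets, a dot of color $i$
contributing $x_i$. The union $F_{12}$ of the thin facets is the \emph{thin surface}, and
$\deg F$ is twice the number of dots minus $\chi(F_{12})$. Colorings and Kempe moves are
defined as before. On each component of $F_{12}$ a coloring is determined by the color of
one facet, so there is only one Kempe class.

Shade the regions of the complement of $F_{12}$ black and white in checkerboard fashion,
with the unbounded region white. Orient $F_{12}$ as the boundary of the black part. Give a
thin facet color $1$ if its own orientation agrees with this one, and color $2$ otherwise.
The two thin facets at a seam induce opposite orientations on $F_{12}$, so this is a
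coloring. We call it the \emph{standard} coloring $c_0$.

Up to orientation-preserving homeomorphism there is only one local model of a seam. Its two
shadings give the seam opposite types, and put the double facet in regions of opposite
shades. So there is one shade, the same for all foams, such that a seam is positive for
$c_0$ exactly when its double facet lies in a region of that shade. Let $F^+$ be the union
of all double facets lying in regions of that shade. By (\ref{eq:parity}),
\begin{equation}\label{eq:theta}
\theta^+(c_0)\equiv\chi(F^+)\pmod 2\qquad\text{if $F$ is closed.}
\end{equation}

For a union $Y$ of facets of $F$, put
\[
\chi'(Y)=\chi(Y)-\chi(Y\cap\Gamma_0),\qquad
e(Y)=\chi'(Y)+\rot(Y\cap\Gamma_1)-\rot(Y\cap\Gamma_0).
\]
Both quantities are additive under composition of foams, and both equal $\chi(Y)$ when $F$
is closed. For any coloring $c$ the number $e(F_i(c))$ is an \emph{even integer}. This
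follows from (\ref{eq:parity}), because each boundary circle of $F_i(c)$ has rotation
number $\pm1$.

For a component $\Sigma$ of $F_{12}$, define $\Sigma_1$, $\Sigma_2$ and $P_\Sigma$ using
$c_0$, and let $c_\Sigma$ be the result of the Kempe move of $c_0$ along $\Sigma$. Since
$e$ is a sum of contributions of cells,
\begin{equation}\label{eq:k}
k_\Sigma:=\tfrac12\bigl(e(\Sigma_1)-e(\Sigma_2)\bigr)
=\tfrac12\bigl(e(F_1(c_0))-e(F_1(c_\Sigma))\bigr)
\end{equation}
is an integer. For closed foams it is the number $k_\Sigma$ of Section~\ref{sec:N}.

Let $T(\Gamma)$ be the value of $Z$ on the thin circles of $\Gamma$. Define
$T(F):T(\Gamma_0)\to T(\Gamma_1)$ by
\begin{equation}\label{eq:T}
T(F)=(-1)^{\chi'(F^+)}\,\rho^{\,e(F_2(c_0))/2}\;
Z\bigl(F_{12},\text{ each $\Sigma$ labelled by }P_\Sigma\,p_{12}^{k_\Sigma}\bigr).
\end{equation}

\begin{prop}\label{prop:T}
The map $T(F)$ is $R$-linear of degree $\deg F$, and $T(GF)=T(G)T(F)$. If $F$ is closed,
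then $T(F)=\angf F$. In particular, $\angf F\in R$.
\end{prop}

\begin{proof}
The labels lie in $A$, and $\rho$ and $p_{12}$ have degree $0$. This gives the first claim.
The shading of $GF$ restricts to the shadings of $F$ and $G$, so $c_0$ and $F^+$ are
compatible with composition. By additivity of $\chi'$ and $e$, the scalars in (\ref{eq:T})
multiply, and the label of a component of $(GF)_{12}$ is the product of the labels of its
pieces. This gives the second claim. The third is Proposition~\ref{prop:product} for
$c=c_0$, combined with (\ref{eq:closed}) and (\ref{eq:theta}).
\end{proof}

{\it Example:} Take a thin sphere with $n=0$ or $1$ dots. If $c_0$ gives it color $1$,
formula (\ref{eq:T}) yields $\varepsilon(x_1^np_{12})=\rho_n$. For the opposite orientation
it yields $\rho\,\varepsilon(x_2^np_{12}^{-1})=-\varepsilon(x_2^np_{21})=\rho_n$ again.
A double sphere gives $\rho$.

\subsection{State spaces of webs}

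The state space $\angf\Gamma$ is defined in~\cite{KK} by the universal construction
of~\cite{BHMV}. One takes the free graded $R$-module on all foams $F:\emptyset\to\Gamma$
and sets $\sum a_iF_i=0$ whenever $\sum a_i\angf{GF_i}=0$ for all $G:\Gamma\to\emptyset$.
Foams act on state spaces by composition. The counting argument in the next lemma is taken
from~\cite[Section 4.6]{KK}.

\begin{lemma}\label{lem:disks}
For every web $\Gamma$ there is a foam $W:\Gamma\to\emptyset$ without dots whose thin
surface is a disjoint union of disks.
\end{lemma}

\begin{proof}
Take a thin circle $C$ that encloses no other thin circle, and suppose it has vertices.
Merges and splits alternate along $C$. If the double edges also alternated between the two
sides of $C$, the inner ones would be attached only at merges or only at splits. This is
impossible, since each inner double edge runs from a merge on $C$ to a split on $C$.

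So some edge of $C$ has double edges attached on the same side at both its ends, one
incoming and one outgoing. Shrink this edge, join the two double edges, and pull them off
$C$. This process traces out a foam whose thin surface is a product, and it removes two
vertices. Repeat until $C$ has no vertices. Then cap off the double circles inside $C$,
innermost first, and cap off $C$. Continue with the other thin circles, and finally cap
off the remaining double circles.
\end{proof}

\begin{theorem}\label{thm:states}
The assignment $F\mapsto T(F)(1)$ induces an isomorphism of graded $R$-modules
$\angf\Gamma\cong T(\Gamma)$. Under these isomorphisms every foam $G$ acts as $T(G)$.
\end{theorem}

\begin{proof}
Suppose $\Gamma$ has $n$ thin circles, so that $T(\Gamma)$ is the algebra $A^{\otimes n}$
up to a shift. Put at most one dot, at a fixed place, on each thin disk of $W$. By
(\ref{eq:T}), the resulting $2^n$ foams give the functionals
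$v\mapsto\varepsilon^{\otimes n}(wbv)$, where $w$ is a fixed unit of $A^{\otimes n}$ and
$b$ runs over an $R$-basis. These functionals have zero common kernel. In the same way, the
reflected foams $\emptyset\to\Gamma$ give a basis of $T(\Gamma)$.

Hence the linear map $\Phi:\sum a_iF_i\mapsto\sum a_iT(F_i)(1)$ is onto. Moreover,
$\Phi(\sum a_iF_i)$ vanishes if and only if it is killed by $T(G)$ for all
$G:\Gamma\to\emptyset$. By Proposition~\ref{prop:T} this says that
$\sum a_i\angf{GF_i}=0$ for all $G$, which is the defining relation of $\angf\Gamma$. The
claims about degrees and the action of foams also follow from Proposition~\ref{prop:T}.
\end{proof}

\section{Link homology and the Reidemeister moves}\label{sec:links}

\subsection{The complex of a diagram}

Let $D$ be an oriented link diagram with $n_+$ positive and $n_-$ negative crossings. A
crossing has two resolutions: $\Gamma_{\mathrm{or}}$, with two parallel thin edges, and
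$\Gamma_{\mathrm{db}}$, in which these edges merge into a double edge and split again. The
\emph{singular saddle} between them, in either direction, has two thin facets and a double
half-disk, which meet along one arc. Positive and negative crossings are assigned the
complexes
\[
\angf{\Gamma_{\mathrm{or}}}\{-1\}\lra\angf{\Gamma_{\mathrm{db}}}\{-2\}
\qquad\text{and}\qquad
\angf{\Gamma_{\mathrm{db}}}\{2\}\lra\angf{\Gamma_{\mathrm{or}}}\{1\},
\]
with $\Gamma_{\mathrm{or}}$ in homological degree $0$ and maps induced by singular saddles.
Resolving all crossings gives a commutative cube with vertices $\mu\in\{0,1\}^{n_++n_-}$.
Let $C(D)$ be its total complex. This is the complex denoted $F(D)$ in~\cite{KK}.

Erasing double edges and facets turns the resolutions into the usual smoothings of $D$, and
singular saddles into ordinary saddles. Apply $Z$ to this cube, and place the vertex $\mu$
in homological degree $|\mu|=\sum_\nu\mu_\nu$ with shift $\{-|\mu|\}$. The total complex
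$\bb D$ is the unnormalized Khovanov complex of the algebra $A$. It does not depend on the
orientation of $D$.

\begin{prop}\label{prop:compare}
The complex $C(D)$ is isomorphic to $\bb D\{2n_--n_+\}$ with homological degrees lowered
by $n_-$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:states} we may compute with $T$. Let $F$ be the foam on an edge of the
cube, at the crossing $\nu$, and let $c$ be any coloring of $F$. Near the crossing,
$F_i(c)$ consists of the half-disk and one of the two thin facets. Elsewhere it is a
product. So $F_i(c)$ is the trace of an isotopy of oriented plane curves, and
$e(F_i(c))=0$. By (\ref{eq:k}) every $k_\Sigma$ vanishes, and (\ref{eq:T}) becomes
\[
T(F)=(-1)^{\chi'(F^+)}Z(F_{12}).
\]

Product facets contribute $0$ to $\chi'(F^+)$. So the sign depends only on the sign of the
crossing and on the shade of the region that contains the half-disk. Away from the
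crossings, the shading of every resolution is the checkerboard shading of $D$. Hence the
sign is a number $\eta_\nu=\pm1$ that depends on $\nu$ alone. Multiplication by
$\prod_\nu\eta_\nu^{\mu_\nu}$ at the vertex $\mu$ is then an isomorphism of the two cubes.
The shifts agree by definition.
\end{proof}

\subsection{Invariance}

\begin{theorem}\label{thm:invariance}
If $D$ and $D'$ are diagrams of the same oriented link, then $C(D)$ and $C(D')$ are
homotopy equivalent complexes of graded $R$-modules.
\end{theorem}

By Proposition~\ref{prop:compare}, this is now the invariance of the equivariant Khovanov
complex~\cite{Kh1,BN,Kh2}. To keep the paper self-contained we include the argument, which
is due to Khovanov and Bar-Natan.

\begin{proof}
All complexes are bounded and consist of free graded modules, so quasi-isomorphisms are
homotopy equivalences. Fix a diagram outside a disk, and write $\bb\tau$ for the complex
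obtained by inserting a tangle $\tau$. Let $\tau^\circ$ be $\tau$ with an additional
circle. There is an exact sequence
\[
0\lra\bb\tau\{-1\}\stackrel{\iota}{\lra}\bb{\tau^\circ}
\stackrel{\varepsilon}{\lra}\bb\tau\{1\}\lra0 .
\]
The saddles $m$ and $\Delta$ that merge this circle with a strand, or split it off, satisfy
$m\iota=\id$ and $\varepsilon\Delta=\id$.

\emph{Move R1.} A positive curl gives $m:\bb{\tau^\circ}\to\bb\tau\{-1\}$. The subcomplex
$\im(\iota)\to\bb\tau\{-1\}$ is acyclic, and the quotient is $\bb\tau\{1\}$. A negative
curl gives $\Delta:\bb\tau\to\bb{\tau^\circ}\{-1\}$. The subcomplex $\im(\iota)$ has
acyclic quotient, and is $\bb\tau\{-2\}$ with homological degrees raised by one. In both
cases the shifts cancel those in Proposition~\ref{prop:compare}.

\emph{Move R2.} Let $\sigma$ be the crossing whose $0$-smoothing is the identity tangle $1$
and whose $1$-smoothing is the cup-cap tangle $h$. With shifts omitted,
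$\bb{\sigma\sigma^{-1}}$ is the total complex of
\[
\bb h\xrightarrow{\ (s',\,\Delta)\ }\bb1\oplus\bb{h^\circ}\xrightarrow{\ s-m\ }\bb h,
\]
where $s$ and $s'$ are saddles. The map $f=(\id,\iota s)$ from $\bb1$ to the middle term is
an injective chain map. Its cokernel is
\[
\bb h\xrightarrow{\ \Delta-\iota ss'\ }\bb{h^\circ}\xrightarrow{\ -m\ }\bb h .
\]
This has the acyclic subcomplex $\im(\iota)\to\bb h$, and the quotient is the cone of
$\varepsilon\Delta=\id$. So $f$ is a quasi-isomorphism. The middle term has homological
degree $1$ and shift $\{-1\}$. These shifts again cancel, since for any orientation the two
crossings have opposite signs.

\emph{Move R3.} This move preserves $n_\pm$. Given R2, it is enough to compare the
unoriented tangles $\sigma_1^{-1}b$ and $b\sigma_2^{-1}$, where $b=\sigma_2\sigma_1$. Their
complexes are, with the same shifts, the cones of the saddle maps
\[
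g:\bb{h_1b}\to\bb b,\qquad g':\bb{bh_2}\to\bb b .
\]
In the squares for $b$, $h_1b$ and $bh_2$ we put the minus sign on the same edge entering
the last vertex. Both $h_1b$ and $bh_2$ reduce to $h_1h_2$ by a move R2. The previous step
gives quasi-isomorphisms $f$ and $f'$ from $\bb{h_1h_2}$ to their complexes. The middle
term of $\bb b$ is $\bb{h_1}\oplus\bb{h_2}$, and the composites $gf$ and $g'f'$ are
\begin{align*}
\bb{h_1h_2}&\xrightarrow{(\iota s_1,\,\id)}\bb{h_1^\circ}\oplus\bb{h_1h_2}
\xrightarrow{\,m\oplus s_2\,}\bb{h_1}\oplus\bb{h_2},\\
\bb{h_1h_2}&\xrightarrow{(\id,\,\iota s_2)}\bb{h_1h_2}\oplus\bb{h_2^\circ}
\xrightarrow{\,s_1\oplus m\,}\bb{h_1}\oplus\bb{h_2}.
\end{align*}
Here $s_i$ is the saddle from $h_1h_2$ to $h_i$. It is a union of disks, so it is determined
by its boundary and gives the same map in both rows. Thus $gf=(s_1,s_2)=g'f'$, and the cones
of $g$ and $g'$ are both quasi-isomorphic to the cone of this map.
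\end{proof}

\end{document}
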